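\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theor}{Theorem}[section]
\newtheorem{propo}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\N}{\mathbb{N}^d}
\newcommand{\R}{\mathbb{R}^d}

\begin{document}

\title[Riesz transforms for the Dunkl oscillator: a short proof]
{Riesz transforms for the Dunkl harmonic oscillator: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Calder\'on--Zygmund estimates and the weighted bounds for the
Riesz transforms of the Dunkl harmonic oscillator with reflection group $\mathbb{Z}_2^d$,
first studied by Nowak and Stempak. The kernel estimates follow from Mehler's formula and three
lower bounds for the form $\xi^2+\eta^2-2u\xi\eta$. We also show that the theorem, as stated in
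their 2008 preprint, needs a correction: the estimates must involve the distance between orbits,
and in dimensions $d\ge2$ not all $A_p$ weights can be admitted. We prove the corrected theorem
for all parameters, and each original assertion for all parameters for which it is true.
\end{abstract}
\maketitle

\section{Introduction} \label{sec:intro}

In \cite{NS2} Nowak and Stempak introduced Riesz transforms related to the Dunkl harmonic
oscillator and, for the reflection group $\mathbb{Z}_2^d$, derived their mapping properties from
Calder\'on--Zygmund theory. Nearly all the effort there goes into the kernel estimates.
Here we obtain these estimates in about a page, directly from Mehler's formula.

Fix $\alpha\in[-1/2,\infty)^d$ and put $k_i=\alpha_i+1/2\ge0$. Let $\sigma_j$ be the change of
sign of the $j$th coordinate in $\R$. The Dunkl operators and the underlying measure are
$$
T_jf(x)=\partial_jf(x)+k_j\frac{f(x)-f(\sigma_jx)}{x_j},\qquad
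dw(x)=\prod_{i=1}^d|x_i|^{2k_i}\,dx .
$$
With $\Delta_\alpha=\sum_jT_j^2$, the oscillator is $L=-\Delta_\alpha+\|x\|^2$, and its Riesz
transforms are $R_j=\delta_jL^{-1/2}$, where $\delta_j=T_j+x_j$. Let $A_p^\alpha$ be the
Muckenhoupt class of the space of homogeneous type $(\R,w,\|\cdot\|)$.
The main result of \cite{NS2}, Theorem 4.3, asserts the following. (We refer throughout to the
arXiv version of February 2008. The journal version, which we have not seen, may differ.)
\begin{itemize}
\item[(I)] Each $R_j$ is a Calder\'on--Zygmund operator on $(\R,w,\|\cdot\|)$: it is associated
with the kernel \eqref{kernel} below, and this kernel obeys the pointwise standard estimates.
\item[(II)] For every $W\in A_p^\alpha$, each $R_j$ is bounded on $L^p(W\,dw)$ if $1<p<\infty$,
and is of weak type $(1,1)$ with respect to $W\,dw$ if $p=1$.
\item[(III)] For $p>1$ the extensions act on Hermite coefficients as they do in $L^2$.
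\end{itemize}

\emph{In this form the theorem is false, so we cannot prove it word for word.}
Assertion (I) fails whenever $k\neq0$, and if moreover $d\ge2$, then so does (II);
see Proposition \ref{false}. The slip is in the reduction to $(0,\infty)^d$ at the beginning of
\cite[Section 5]{NS2}: reflecting an estimate out of the orthant produces the distance between
the orbits of $x$ and $y$, and not $\|x-y\|$. What that argument yields is (I) with the orbit
distance, and (II), (III) for reflection invariant weights. This is also the form of the later
results in \cite{NS3,NSS}. Our Theorems \ref{ker_est} and \ref{main} contain the corrected
statement for all $d$ and $\alpha$. They also contain (I) literally when $k=0$, the case due to
Stempak and Torrea \cite{ST}, and (II), (III) literally when $k=0$ or $d=1$.
Thus (I) and (II) are settled for every pair $(d,\alpha)$.

The proof in \cite{NS2} splits the heat kernel into $2^d$ parity components, treats the
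derivatives of each component term by term, and relies on several lemmas from \cite{NS1}, among
them a comparison of certain singular averages with volumes of balls. That technique, inspired by
Sasso \cite{Sa}, was refined in \cite{NSz,NSS} so as to cover all $\alpha\in(-1,\infty)^d$.
Amri \cite{A} proved H\"ormander type conditions and unweighted $L^p$ bounds for arbitrary
reflection groups. He estimates the difference quotients case by case and treats small and
large times separately. For the Dunkl Laplacian, Han, Lee, Li and Wick \cite{HLLW} deduced
estimates similar to \eqref{std} from the heat kernel bounds of \cite{ADH,DH}.

We keep the heat kernel in one piece. It is then an average of Gaussians whose density contains
the factor $\prod_i(1+u_i)$, and this factor absorbs the Dunkl derivative through a pointwise
inequality. What remains is bounded by a product of one-dimensional gamma integrals. No parity
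decomposition, no splitting of the time integral and no previously known kernel bound is needed.

Several ingredients are borrowed. Writing the heat kernel as an average of Gaussians is the
starting point of \cite{NS1,NS2,A}, and the identity \eqref{dG} is taken from \cite{A}.
The final integration in time is standard, cf.\ \cite{HLLW}. The passage to one chamber is a
variant of the reduction in \cite{NS3,NSS}, called chamber lifting in \cite{HLLSW}.
The counterexamples rest on the slow decay of the heat kernel near the reflected diagonals,
observed in \cite{ABDH}. We have not found them, or the case of non-even weights on the line,
in the literature.

Section \ref{sec:prel} collects the standard facts that we use. In Section \ref{sec:main} we state
the results and derive the main theorem from the kernel estimates, which are proved in Section
\ref{sec:kernel}. Section \ref{sec:refl} contains the counterexamples and the supplement for
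$d=1$. It is not needed for invariant weights.

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $d$, $\alpha$ and the exponents
and weights under consideration, and $X\simeq Y$ if also $Y\lesssim X$. The inner product of
$L^2(w)$ is $\langle\cdot,\cdot\rangle$, the $j$th coordinate vector is $e_j$, and
$V(x,r)=w(B(x,r))$ is the measure of a Euclidean ball. We set $D=d+2\sum_ik_i$.
On kernels, $\delta_j$ acts in $x$, while $\nabla$ is the gradient in $(x,y)\in\mathbb{R}^{2d}$
and $\nabla^0$ is the identity.

\section{Preliminaries} \label{sec:prel}

Let $\Gamma$ be the group generated by those $\sigma_i$ for which $k_i>0$, and let
$$
\Omega=\{x\in\R: x_i\ge0 \textrm{ whenever } k_i>0\},\qquad
\varrho=\varrho(x,y)=\min_{\sigma\in\Gamma}\|x-\sigma y\|.
$$
If $k=0$, then $\Gamma$ is trivial, $\Omega=\R$ and $\varrho=\|x-y\|$. In general the sets
$\sigma\Omega$, $\sigma\in\Gamma$, cover $\R$ and overlap in null sets, and
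\begin{equation} \label{fold}
\varrho(\sigma x,\tau y)=\|x-y\|,\qquad V(\sigma x,r)=V(x,r)\simeq w(B(x,r)\cap\Omega)
\end{equation}
for $x,y\in\Omega$ and $\sigma,\tau\in\Gamma$. Comparing balls with cubes gives
\begin{equation} \label{vol}
V(x,r)\simeq r^d\prod_{i=1}^d(x_i^2+r^2)^{k_i}.
\end{equation}
Hence $(\Omega,w,\|\cdot\|)$ is a space of homogeneous type, and weights from $A_p^\alpha$
restrict to $A_p$ weights of this space. Moreover $V(x,\varrho)\simeq V(y,\varrho)$, and a
summation over dyadic shells in $\varrho$ shows that for each $\beta>0$
\begin{equation} \label{shell}
\int_{\R}\min\Big\{\frac{\varrho}{r},\frac{r}{\varrho}\Big\}^{\beta}\,
\frac{dw(y)}{V(x,\varrho)}\lesssim1,\qquad x\in\R,\quad r>0.
\end{equation}

A bounded operator $T$ on $L^2(\Omega,w)$ will be called a \emph{Calder\'on--Zygmund operator}
with kernel $K$ if $\langle Tf,g\rangle=\iint K(x,y)f(y)\overline{g(x)}\,dw(y)\,dw(x)$ for all
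$f,g\in L^2$ with disjoint compact supports, and $K$ is $C^1$ off the diagonal with
$$
\|\nabla^NK(x,y)\|\lesssim\frac{1}{\|x-y\|^N\,w(B(x,\|x-y\|)\cap\Omega)},\qquad N=0,1.
$$
As $\Omega$ is convex, the gradient bound implies the usual Lipschitz conditions.
Like \cite{NS2}, we use the following classical theorem. If $U$ is an $A_p$ weight of
$(\Omega,w,\|\cdot\|)$, then such a $T$ is bounded on $L^p(\Omega,U\,dw)$ when $1<p<\infty$,
and from $L^1(\Omega,U\,dw)$ to $L^{1,\infty}(\Omega,U\,dw)$ when $p=1$.
See \cite[Chapter 7]{Duo} for Lebesgue measure, and \cite{RRT,RT} for spaces of homogeneous type.

Next we recall the algebraic facts, all of which can be found in \cite{R1,R2}.
Let $m(l,\alpha_i)$ be $\sqrt{2l}$ for even $l$ and $\sqrt{2l+4k_i}$ for odd $l$.
With a suitable $c_0>0$, the generalized Hermite functions
$$
h_n(x)=c_0\bigg(\prod_{i=1}^d\prod_{l=1}^{n_i}\frac{2}{m(l,\alpha_i)}\bigg)
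e^{-\|x\|^2/2}\exp(-\Delta_\alpha/4)\,x^n,\qquad n\in\N,
$$
form an orthonormal basis of $L^2(w)$, and $Lh_n=\lambda_nh_n$ with $\lambda_n=2|n|+D$.
Since $\delta_j(e^{-\|x\|^2/2}f)=e^{-\|x\|^2/2}T_jf$, since $T_j$ commutes with $\Delta_\alpha$,
and since $T_jx^n=\frac12m(n_j,\alpha_j)^2x^{n-e_j}$, we have
\begin{equation} \label{lower}
\delta_jh_n=m(n_j,\alpha_j)\,h_{n-e_j},
\end{equation}
where $h_{n-e_j}=0$ if $n_j=0$.

The Dunkl kernel $E(x,y)$ satisfies $T_jE(\cdot,y)=y_jE(\cdot,y)$ and is given by
$$
E(x,y)=\int_{[-1,1]^d}\exp\Big(\sum_{i=1}^du_ix_iy_i\Big)P(u)\,d\nu(u),\qquad
P(u)=\prod_{i=1}^d(1+u_i).
$$
Here $\nu=\nu_1\otimes\dots\otimes\nu_d$, and $\nu_i$ is a positive multiple of
$(1-u_i^2)^{k_i-1}du_i$ if $k_i>0$, and of the point mass at $1$ if $k_i=0$.
From now on
$$
s=\sinh2t .
$$
By Mehler's formula \cite[Theorem 3.12]{R1}, the kernel of $e^{-tL}$ is
$$
G_t(x,y)=c\,s^{-D/2}\exp\Big(-\frac{\coth2t}{2}\big(\|x\|^2+\|y\|^2\big)\Big)E(x,y/s),
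$$
with $c>0$. The exponential factor is radial in $x$, so the product rule applies and gives
\begin{equation} \label{dG}
\delta_jG_t=\ell\,G_t,\qquad \ell=\ell(x,y)=\frac{y_j-e^{-2t}x_j}{s}.
\end{equation}
Inserting the formula for $E$ we obtain
\begin{equation} \label{G}
G_t(x,y)=c\,s^{-D/2}\int e^{-q}\,P(u)\,d\nu(u),
\end{equation}
where, with $Q_u(x,y)=\|x\|^2+\|y\|^2-2\sum_iu_ix_iy_i\ge0$,
\begin{equation} \label{q}
\begin{split}
q&=\frac{Q_u(x,y)}{2s}+\frac{\tanh t}{2}\big(\|x\|^2+\|y\|^2\big)\\
&=\frac{Q_u(e^{-t}x,e^{t}y)+Q_u(e^{t}x,e^{-t}y)}{4s}.
\end{split}
\end{equation}
Indeed, both lines equal $\frac12\coth2t\,(\|x\|^2+\|y\|^2)-s^{-1}\sum_iu_ix_iy_i$.

\section{$\mathbb{Z}_2^d$ Riesz transforms and the main theorem} \label{sec:main}

In accordance with \eqref{lower}, the Riesz transforms are defined on $L^2(w)$ by
$$
R_jf=\sum_{n\in\N}\frac{m(n_j,\alpha_j)}{\sqrt{\lambda_n}}\,\langle f,h_n\rangle\,h_{n-e_j},
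\qquad j=1,\ldots,d.
$$
They are bounded, because $m(n_j,\alpha_j)^2\le2\lambda_n$. The candidates for their kernels are
\begin{equation} \label{kernel}
R_j(x,y)=\int_0^\infty\delta_jG_t(x,y)\,\frac{dt}{\sqrt{\pi t}},\qquad \varrho(x,y)>0.
\end{equation}

\begin{propo} \label{assoc}
If $f,g\in L^2(w)$ have disjoint compact supports, then
$$
\langle R_jf,g\rangle=\iint R_j(x,y)f(y)\overline{g(x)}\,dw(y)\,dw(x).
$$
\end{propo}

\begin{proof}
By \eqref{dG}--\eqref{q}, $G_t$ and $\delta_jG_t$ are Schwartz functions on $\mathbb{R}^{2d}$.
Applying $\delta_j$ to $\int G_t(x,y)h_n(y)\,dw(y)=e^{-t\lambda_n}h_n(x)$, we see that the bounded
operator with kernel $\delta_jG_t$ sends $h_n$ to $e^{-t\lambda_n}m(n_j,\alpha_j)h_{n-e_j}$. Thus
$$
\iint\delta_jG_t(x,y)f(y)\overline{g(x)}\,dw(y)\,dw(x)
=\sum_{n}e^{-t\lambda_n}m(n_j,\alpha_j)\langle f,h_n\rangle\langle h_{n-e_j},g\rangle .
$$
Now integrate against $dt/\sqrt{\pi t}$, which turns $e^{-t\lambda_n}$ into $\lambda_n^{-1/2}$.
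Fubini's theorem applies on the right by the Cauchy--Schwarz inequality. It applies on the left
by \eqref{std} below with $N=0$ and $\theta=1/2$, together with \eqref{shell} and Schur's test,
since on the supports $\|x-y\|$ is bounded below and $\varrho$ is bounded above.
\end{proof}

The following estimate is proved in Section \ref{sec:kernel}. Its case $\theta=0$ is the
corrected form of \cite[Theorem 4.2]{NS2}. The extra factor comes at the cost of one line.

\begin{theor} \label{ker_est}
Let $\alpha\in[-1/2,\infty)^d$, $0\le\theta<1$ and $N\in\{0,1\}$. The kernel $R_j(x,y)$ is $C^1$
on the set $\{\varrho>0\}$, and there
\begin{equation} \label{std}
\|\nabla^NR_j(x,y)\|\le\int_0^\infty\|\nabla^N\delta_jG_t(x,y)\|\,\frac{dt}{\sqrt t}
\lesssim\Big(\frac{\varrho}{\|x-y\|}\Big)^{\theta}\frac{1}{\varrho^N\,V(x,\varrho)}.
\end{equation}
\end{theor}

For $\sigma,\tau\in\Gamma$ and $f\in L^2(\Omega,w)$, extended by zero to $\R$, put
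$$
R_j^{\sigma,\tau}f(x)=R_j(f\circ\tau)(\sigma x),\qquad x\in\Omega.
$$
This is the part of $R_j$ that acts from $\tau\Omega$ to $\sigma\Omega$. For $k=0$ it is $R_j$
itself.

\begin{theor} \label{main}
Let $\alpha\in[-1/2,\infty)^d$ and $j\in\{1,\ldots,d\}$.
\begin{itemize}
\item[(a)] Each $R_j^{\sigma,\tau}$ is a Calder\'on--Zygmund operator on $(\Omega,w,\|\cdot\|)$
with kernel $R_j(\sigma x,\tau y)$.
\item[(b)] Let $1\le p<\infty$ and $W\in A_p^\alpha$. If $d\ge2$, assume that $W$ is
$\Gamma$-invariant. Then $R_j$ has a unique bounded extension to $L^p(\R,W\,dw)$ when $p>1$,
and from $L^1(\R,W\,dw)$ to $L^{1,\infty}(\R,W\,dw)$ when $p=1$.
\item[(c)] If $p>1$ and $W$ is as in {\rm(b)}, then for $f\in L^p(\R,W\,dw)$ and $n\in\N$
$$
\langle R_jf,h_{n-e_j}\rangle=\frac{m(n_j,\alpha_j)}{\sqrt{\lambda_n}}\,\langle f,h_n\rangle .
$$
\end{itemize}
\end{theor}

\begin{proof}
The operators $R_j^{\sigma,\tau}$ are bounded on $L^2$, so (a) follows from Proposition
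\ref{assoc}, Theorem \ref{ker_est} with $\theta=0$, and \eqref{fold}.

For (b), note that
$$
(R_jf)(\sigma x)=\sum_{\tau\in\Gamma}R_j^{\sigma,\tau}\big((f\circ\tau)|_\Omega\big)(x),
\qquad x\in\Omega.
$$
So it suffices to bound each $R_j^{\sigma,\tau}$ from $L^p(\Omega,(W\circ\tau)\,dw)$ to
$L^p(\Omega,(W\circ\sigma)\,dw)$, or to the weak space if $p=1$. When $W\circ\sigma=W\circ\tau$,
this follows from (a) and the classical theorem. That settles all invariant weights.
The only other case is $d=1$, $k_1>0$, $\sigma\ne\tau$, and it follows from Proposition
\ref{assoc} and Lemma \ref{line} below. Uniqueness holds since $L^2(w)\cap L^p(W\,dw)$ is dense
in $L^p(W\,dw)$.

The identity in (c) holds on this dense subspace. The measure $W^{1-p'}dw$ is doubling, hence of
polynomial growth, so every $h_n$ lies in $L^{p'}(W^{1-p'}dw)$. Therefore both sides are
continuous in $f\in L^p(W\,dw)$.
\end{proof}

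\begin{rem*}
The component kernels of \cite{NS2} are linear combinations of the kernels $R_j(x,\tau y)$,
with $\tau$ running over all sign changes. Hence \eqref{std} also contains
\cite[Lemma 5.1]{NS2}.

Moreover, (I) is true on the whole of $(\R,w,\|\cdot\|)$, for every $\alpha$, if the pointwise
estimates are replaced by H\"ormander's integral condition. Indeed, let $r=\|y-y'\|$ and integrate
$|R_j(x,y)-R_j(x,y')|$ over $\{x:\|x-y\|>2r\}$. Where $\varrho(x,y)>2r$, use \eqref{std} with
$N=1$, $\theta=0$. Elsewhere bound the two terms separately by \eqref{std} with $N=0$,
$\theta=1/2$. By \eqref{shell} the result is $\lesssim1$, and the same argument works with the
variables exchanged.
\end{rem*}

The next result, proved in Section \ref{sec:refl}, shows that neither the passage to $\Omega$
in (a) nor the invariance assumption in (b) can be dropped.

\begin{propo} \label{false}
Assume that $\alpha_j>-1/2$.
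\begin{itemize}
\item[(a)] The function $V(x,\|x-y\|)\,R_j(x,y)$ is not essentially bounded. Hence $R_j$ is not a
Calder\'on--Zygmund operator on $(\R,w,\|\cdot\|)$ in the sense of {\rm(I)}.
\item[(b)] If $d\ge2$ and $1\le p<\infty$, then there is $W\in A_p^\alpha$ such that $R_j$ is not
of weak type $(p,p)$ with respect to $W\,dw$.
\end{itemize}
\end{propo}

\section{Kernel estimates} \label{sec:kernel}

For $\xi,\eta\in\mathbb{R}$ and $|v|\le1$,
$$
\xi^2+\eta^2-2v\xi\eta\ge\max\Big\{(|\xi|-|\eta|)^2,\ (1-v^2)\xi^2,\
\tfrac12(1+v)(\xi-\eta)^2\Big\},
$$
the three differences being $2(|\xi\eta|-v\xi\eta)$, $(\eta-v\xi)^2$ and
$\frac12(1-v)(\xi+\eta)^2$. We sum over the coordinates, recalling that $u_i=1$ on the support
of $\nu$ if $k_i=0$, and that $P(u)\le2^{d-1}(1+u_i)$ for each $i$. This gives, on the support
of $\nu$,
\begin{gather}
Q_u(x,y)\ge\varrho^2,\qquad Q_u(x,y)\ge\sum_{i=1}^d(1-u_i^2)x_i^2, \label{Q12}\\
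Q_u(x,y)\ge2^{-d}P(u)\,\|x-y\|^2. \label{Q3}
\end{gather}
The first bound will supply the Gaussian decay, the second the volume of the ball, and the third
will absorb the factor $\ell$ in \eqref{dG}.

\begin{lemma} \label{heat}
Let $0\le\theta<1$ and $N\in\{0,1\}$. Then, for $t>0$ and $x\ne y$,
$$
\|\nabla^N\delta_jG_t(x,y)\|\lesssim\Big(\frac{\sqrt s}{\|x-y\|}\Big)^{\theta}\,
\frac{e^{-\varrho^2/(8s)}}{s^{(N+1)/2}\,V(x,\sqrt s)} .
$$
\end{lemma}

\begin{proof}
By \eqref{dG} and \eqref{G},
\begin{equation} \label{avg}
\nabla^N\delta_jG_t=c\,s^{-D/2}\int P\,\nabla^N(\ell e^{-q})\,d\nu .
\end{equation}
We have $|\ell|\le e^{-t}s^{-1}\|e^{-t}x-e^ty\|$. So \eqref{Q3}, applied at $(e^{-t}x,e^ty)$,
and the second line of \eqref{q} give
$$
\sqrt P\,|\ell|\lesssim e^{-t}\sqrt{q/s}.
$$
Clearly $\|\nabla\ell\|\le2/s$. Further, $q$ is a nonnegative quadratic form in $z=(x,y)$ with
$q(z)\le e^{2t}s^{-1}\|z\|^2$, whence $\|\nabla q\|\le2e^{t}\sqrt{q/s}$. Consequently
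$$
\sqrt P\,\|\nabla^N(\ell e^{-q})\|\lesssim s^{-(N+1)/2}(1+q)\,e^{-q},\qquad N=0,1.
$$
The other factor $\sqrt P$ is bounded, and it is $\lesssim\sqrt{sq}/\|x-y\|$ by \eqref{Q3} and the
first line of \eqref{q}. So it is $\lesssim(\sqrt{sq}/\|x-y\|)^\theta$, and altogether
\begin{equation} \label{point}
P\,\|\nabla^N(\ell e^{-q})\|\lesssim
\Big(\frac{\sqrt s}{\|x-y\|}\Big)^{\theta}s^{-(N+1)/2}\,e^{-q/2}.
\end{equation}

It remains to integrate $e^{-q/2}$. Since $q\ge Q_u(x,y)/(2s)$, the bounds \eqref{Q12} yield
$$
e^{-q/2}\le e^{-\varrho^2/(8s)}\prod_{i=1}^de^{-(1-u_i^2)x_i^2/(8s)} .
$$
For $A\ge0$ we have $\int e^{-A(1-u_i^2)}\,d\nu_i\lesssim(1+A)^{-k_i}$. This is trivial if $k_i=0$,
and otherwise the substitution $v=1-|u_i|$ bounds the integral by a multiple of
$\int_0^1e^{-Av}v^{k_i-1}dv$. Hence, by \eqref{vol},
$$
s^{-D/2}\int e^{-q/2}\,d\nu\lesssim
\frac{e^{-\varrho^2/(8s)}}{s^{d/2}\prod_i(s+x_i^2)^{k_i}}
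\simeq\frac{e^{-\varrho^2/(8s)}}{V(x,\sqrt s)} .
$$
Together with \eqref{avg} and \eqref{point} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ker_est}]
From $s/t\le ds/dt$ and $ds/dt\ge1$ we get $dt/\sqrt t\le ds/\sqrt s$. By \eqref{vol},
$V(x,\varrho)\lesssim(v^{d/2}+v^{D/2})V(x,\varrho/\sqrt v)$ for all $v>0$.
Thus Lemma \ref{heat} and the substitution $s=\varrho^2/v$ bound the integral in \eqref{std} by a
multiple of
$$
\Big(\frac{\varrho}{\|x-y\|}\Big)^{\theta}\frac{1}{\varrho^N\,V(x,\varrho)}
\int_0^\infty v^{(N-\theta)/2}\big(v^{d/2}+v^{D/2}\big)e^{-v/8}\,\frac{dv}{v}.
$$
The last integral is finite, since $\theta<1\le d\le D$. Finally, $V(x,\sqrt s)\gtrsim s^{D/2}$,
so Lemma \ref{heat} with $\theta=0$ provides an integrable majorant independent of $(x,y)$ on each
set $\{\varrho>\epsilon\}$. Therefore \eqref{kernel} is $C^1$ and may be differentiated under the
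integral sign.
\end{proof}

\section{The reflected diagonals} \label{sec:refl}

\begin{proof}[Proof of Proposition \ref{false}]
Let $b=(1,\ldots,1)$, $b'=\sigma_jb$ and $0<r<1/2$. Take $x\in B(b',r)$ and $y\in B(b,r)$.
Then $x_j<0$ and $y_j>1/2$, so \eqref{dG} gives $\delta_jG_t\ge G_t/(2s)>0$ for all $t>0$.

Let $r^2\le t\le1$, so that $s\simeq t$, and consider the set $U_t$ of those $u$ for which
$1+u_j\le t$ and $1-u_i\le t$ for all $i\neq j$. On $U_t$,
$$
Q_u(x,y)=\|\sigma_jx-y\|^2-2(1+u_j)x_jy_j+2\sum_{i\ne j}(1-u_i)x_iy_i\lesssim t,
$$
and hence $q\lesssim1$. Since $k_j>0$, we have $\int_{U_t}P\,d\nu\simeq t^{1+k_1+\dots+k_d}$.
So \eqref{G} gives $G_t(x,y)\gtrsim t^{1-d/2}$, and therefore
\begin{equation} \label{below}
R_j(x,y)\gtrsim\int_{r^2}^1t^{-(d+1)/2}\,dt,\qquad x\in B(b',r),\quad y\in B(b,r).
\end{equation}
The right-hand side tends to infinity as $r\to0$, while $V(x,\|x-y\|)\simeq1$. By Proposition
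\ref{assoc}, any kernel associated with $R_j$ equals $R_j(x,y)$ almost everywhere. This proves (a).

Now let $d\ge2$. For each $a\in\R$ the weight $W_a(x)=\|x-a\|^{-3/2}$ is in $A_1^\alpha$.
Indeed, on a ball $B$ of radius $r$ with center outside $B(a,2r)$ it is comparable to a constant.
Any other ball $B$ of radius $r$ lies in $B(a,3r)$. Then $W_a\gtrsim r^{-3/2}$ on $B$ and, by
\eqref{vol} and $3/2<d$,
$$
\int_BW_a\,dw\lesssim r^{d-3/2}\prod_{i=1}^d(a_i^2+r^2)^{k_i}\simeq r^{-3/2}w(B).
$$
It follows that $W=W_{b'}W_b^{1-p}\in A_p^\alpha$. Take $f=\chi_{B(b,r)}$ with $r<1/2$.
By Proposition \ref{assoc} and \eqref{below}, $R_jf\gtrsim r^{1-d}r^d=r$ almost everywhere on
$B(b',r)$. The weak type $(p,p)$ inequality would give
$$
r^{p+d-3/2}\lesssim r^p\int_{B(b',r)}W\,dw\lesssim\int_{B(b,r)}W\,dw\lesssim r^{d+3(p-1)/2},
$$
that is $r^p\lesssim r^{3p/2}$. This is false for small $r$.
\end{proof}

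On the line the singularity at $y=-x$ is mild enough for all Muckenhoupt weights.
Let $M$ be the Hardy--Littlewood maximal operator of $(\mathbb{R},w)$, and
$M_rf=(M|f|^r)^{1/r}$. We use the following standard facts, see \cite{StTo}. For
$W\in A_p^\alpha$, the operator $M$ is bounded on $L^p(W\,dw)$ if $p>1$, and is of weighted weak
type $(1,1)$ if $p=1$. Moreover, by the reverse H\"older inequality there is $r>1$ such that $M_r$
is bounded on $L^{p'}(W^{1-p'}dw)$ if $p>1$, and $M_rW\lesssim W$ if $p=1$.

\begin{lemma} \label{line}
Let $d=1$, $k_1>0$, $1\le p<\infty$ and $W\in A_p^\alpha$. The integral operator with kernel
$|R_1(x,y)|\chi_{\{xy<0\}}$ is bounded on $L^p(W\,dw)$ if $p>1$, and is of weak type $(1,1)$
with respect to $W\,dw$ if $p=1$.
\end{lemma}

\begin{proof}
Take $r$ as above and $\theta\in(0,1)$ with $(1-\theta)r'<1$. For $xy<0$ we have
$|x-y|=|x|+|y|$ and $V(x,\varrho)\simeq\varrho\,(|x|+|y|)^{D-1}$, so \eqref{std} gives
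$$
|R_1(x,y)|\lesssim H(x,y):=\frac{1}{(|x|+|y|)^D}
\bigg(\frac{|x|+|y|}{\big||x|-|y|\big|}\bigg)^{1-\theta}.
$$
Let $Sf(x)=\int_{|y|\le2|x|}H(x,y)f(y)\,dw(y)$. By H\"older's inequality and the choice of
$\theta$, $|Sf|\lesssim M_rf$. By duality the transposed operator $S'$, whose kernel is
$H\chi_{\{|x|\le2|y|\}}$, is bounded on $L^p(W\,dw)$. This includes $p=1$, because
$SW\lesssim W$. In the remaining region $|y|<|x|/2$ we have $H\simeq|x|^{-D}$. Thus
$\int H(x,y)|f(y)|\,dw(y)\lesssim S'|f|(x)+Mf(x)$, and the lemma follows.
\end{proof}

\end{document}
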